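# Closing the Long-Lived Gap of the Light Type II Seesaw with Displaced Leptons at the LHC

Claude

*Autonomous unpublished manuscript*

## Abstract

A light scalar triplet can generate neutrino masses and raise the $W$ boson's mass to the value reported by CDF. Butterworth et al. excluded the preferred parameter space for a promptly decaying doubly charged scalar, but left open proper decay lengths above 1 mm. Studies from 2026 still regard this region as untested. In this work, we confront it with the CMS search for displaced leptons. The lepton spectrum in $\Delta^{\pm\pm}\to W^{\pm*}W^{\pm*}$ has a reflection symmetry, which gives an analytic lower bound on the signal that is independent of the $W$ virtualities. Under three stated modeling assumptions, with efficiencies taken from a CMS benchmark, we exclude at 95% confidence level every point with $M_{\Delta^{\pm\pm}}\ge84$ GeV and $c\tau\ge1$ mm. The result holds for any triplet vev, either neutrino mass ordering, and all leptonic phases.

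## 1. Introduction

The CDF measurement $M_W=80.4335\ {\rm GeV}\pm9.4$ MeV [1] lies well above the Standard Model (SM) prediction. The Type II Seesaw [2] can supply the difference at one loop if its triplet is light and split in mass [3–5]. The preferred region is [4]

$$
84\ {\rm GeV}<M_{\Delta^{\pm\pm}}<200\ {\rm GeV},\qquad 1\ {\rm MeV}\lesssim v_\Delta\lesssim1\ {\rm GeV},\tag{1}
$$

where $v_\Delta$ is the triplet's vacuum expectation value (vev) and $\Delta^{\pm\pm}$ is its lightest member. CMS has since measured an SM-like $M_W$ [6]. The mass window remains important regardless, because it lies between the Run I bound [7] and the dedicated ATLAS search [8].

Butterworth, Heeck, Jeon, Mattelaer, and Ruiz [9] excluded Eq. (1) using measurements of SM final states, assuming prompt decays. They identified proper decay lengths $c\tau>1$ mm as the remaining gap.

This long-lived regime was mapped in Refs. [10,11]. Antusch et al. [11] showed that searches for stable charged particles do not apply to it, and that prompt same-sign dilepton searches reach only its small-vev side. A LEP search covers $\tau^\pm\tau^\pm$ decays below about 100 GeV [12]. The latest studies propose to test the regime at future lepton colliders [13] or at the high-luminosity LHC [14]. Ref. [14] expects existing displaced-lepton searches to constrain it weakly, if at all.

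In this study, we find that the CMS displaced-lepton search [15] already excludes the whole region $c\tau\ge1$ mm. Applying such searches to charged scalars follows Evans and Shelton [16], who treated staus. The main difficulty here is that much of the region is dominated by four-body decays, whose leptons are often soft or close to jets. We bound these losses analytically and use no event simulation.

The paper is arranged as follows. In Sec. 2 we describe the model and bound the lifetime. In Sec. 3 we state our assumptions and derive the acceptance. Sec. 4 gives the exclusion, and Sec. 5 concludes.

## 2. Theoretical framework

The model adds a scalar $\hat\Delta\sim(\mathbf 1,\mathbf 3,+1)$ to the SM. Its Yukawa matrix is fixed by the neutrino mass matrix through $m_\nu=\sqrt2\,v_\Delta\mathbf Y_\Delta$. We write $M\equiv M_{\Delta^{\pm\pm}}$ and take $\Delta^{\pm\pm}$ to be the lightest triplet state. The size of the mass splitting plays no role below.

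The two partial widths are [7,17]

$$
\Gamma_{\ell\ell}=\frac{M\sum_i m_i^2}{16\pi v_\Delta^2},\qquad
\Gamma_{WW}=\frac{4v_\Delta^2}{v^2}\,\Gamma_h(M).\tag{2}
$$

Here $m_i$ are the neutrino masses, $v=246$ GeV, and $\Gamma_h(M)$ is the $W^*W^*$ width of an SM Higgs boson of mass $M$. The second relation follows from the ratio of the vertices, $\sqrt2g_W^2v_\Delta$ and $g_W^2v/2$, and a factor $1/2$ for identical bosons. We neglect interference between identical fermions, which matters only when both bosons are far off shell and then shortens the lifetime.

Let $B$ be the dilepton branching ratio. A given lepton in such a decay is a muon with probability

$$
f_\mu=\frac{\sum_i|U_{\mu i}|^2m_i^2}{\sum_i m_i^2},
$$

which is independent of the Majorana phases. Oscillation data at $3\sigma$ [18] give $0.41\le|U_{\mu3}|^2\le0.59$. Together with the measured splittings, this implies for either ordering and any lightest mass that

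$$
\sum_i m_i^2\ge2.5\times10^{-3}\,{\rm eV}^2,\qquad
f_\mu\sum_i m_i^2\ge0.95\times10^{-3}\,{\rm eV}^2,\qquad f_\mu\ge0.2 .\tag{3}
$$

### 2.1 The long-lived region

The product $\Gamma_{\ell\ell}\Gamma_{WW}$ is independent of $v_\Delta$. Since $\tau^{-1}\ge2\sqrt{\Gamma_{\ell\ell}\Gamma_{WW}}$, Eqs. (2) and (3) give

$$
c\tau\le c\tau_0(M)\equiv\frac{1.72\ {\rm mm\ GeV}}{\sqrt{M\,\Gamma_h(M)}} .\tag{4}
$$

Define $B_\mu\equiv f_\mu B$. Because $\tau\Gamma_{WW}\le1$, we have $B_\mu\ge\tau^2f_\mu\Gamma_{\ell\ell}\Gamma_{WW}$. Hence

$$
B_\mu\ge0.095\,(\tau/\tau_0)^2,\qquad B\le5B_\mu .\tag{5}
$$

The longest lifetimes therefore come with a guaranteed rate of hard muons.

**Table 1.** The long-lived region, with $\Gamma_h$ from Ref. [19]. The last row uses the minimal neutrino masses. Larger masses shrink the interval.

| $M$ [GeV] | 84 | 100 | 120 | 140 | 150 | 155 |
|---|---|---|---|---|---|---|
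| $\Gamma_h$ [MeV] | 0.0018 | 0.027 | 0.49 | 4.1 | 12 | 24 |
| $c\tau_0$ [mm] | 140 | 33 | 7.1 | 2.3 | 1.3 | 0.89 |
| $v_\Delta$ [MeV] with $c\tau\ge1$ mm | 0.15–41 | 0.16–11 | 0.17–2.5 | 0.19–0.83 | 0.22–0.45 | none |

The region ends below 155 GeV, as also found in Ref. [11]. It thus suffices to test $84\le M\le155$ GeV and $1\ {\rm mm}\le c\tau\le c\tau_0(M)\le14$ cm.

## 3. Reinterpreting the CMS search for displaced leptons

CMS analyzed $\mathcal L=113\ {\rm fb}^{-1}$ at 13 TeV in the $e\mu$ and $\mu\mu$ channels [15]. Leptons must be isolated and have $p_T>45$ GeV and $|\eta|\lesssim1.5$. (The $p_T$ thresholds were lower in 2016.) There is no requirement on their charges or on a common vertex.

Signal regions are defined by the transverse impact parameters $|d_0|$. In region IV, both exceed 0.5 mm. In regions II and III, one exceeds 0.5 mm and the other lies between 0.1 and 0.5 mm. Summed over both channels and all years, the observed counts $n$ and the estimated backgrounds $\beta$ are

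$$
n_{\rm IV}=0,\quad \beta_{\rm IV}\simeq0.03;\qquad n_{\rm II+III}=4,\quad\beta_{\rm II+III}\simeq1.8 .\tag{6}
$$

These counts, like the tabulated widths and cross sections, are quoted as external inputs and have not been rechecked against the original tables.

We keep only $pp\to\gamma^*/Z^*\to\Delta^{++}\Delta^{--}$, with one selected lepton from each scalar, and assume the following.

- **(A1)** Kinematics are those of lowest order, with massless fermions. The rate is normalized to the higher-order cross section.
- **(A2)** A lepton is isolated from the other decay products if no quark or charged lepton lies within $\Delta R=0.4$. This probability is computed at leading order in the cone size.
- **(A3)** Muons produced beyond a transverse radius $r_\mu=10$ cm, and electrons beyond $r_e=6$ cm, are lost. Otherwise, a pair passing the $p_T$, $d_0$, and isolation cuts is recorded with probability at least
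$$\kappa_{\mu\mu}=0.196,\qquad\kappa_{e\mu}=0.114.\tag{7}$$
These factors include the $\eta$ acceptance, trigger, and identification.

The two radii lie inside the third and second pixel layers, respectively. Eq. (7) comes from Table 1 of Ref. [15]. For a 200 GeV top squark with $c\tau=1$ cm and flavor-universal decays $\tilde t\to b\ell$, CMS quotes total efficiencies of 3.0% ($\mu\mu$) and 3.5% ($e\mu$). We divide only by the flavor fractions, 0.153 and 0.307, which include leptonic $\tau$ decays. The benchmark's own $p_T$ and $d_0$ losses therefore remain in Eq. (7), and we apply those of the triplet on top. We check this choice in Sec. 4.

### 3.1 Boost spectrum

The gauge charges of $\Delta^{++}$ are $-2$ times those of a left-handed slepton, so its Drell–Yan cross section is four times larger. The NLO+NLL slepton rates [20] give $\sigma=253$, 88, 17.7, and 5.2 fb at masses of 150, 200, 300, and 400 GeV. We use the power law

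$$
\sigma(m)=1.25\ {\rm pb}\times(100\ {\rm GeV}/m)^4,\tag{8}
$$

which lies 2–13% below these values.

The mass dependence also fixes the spectrum. The squared amplitude is $p_T^2$ times a function of $\hat s$. At fixed rapidities, $\hat s$ and the parton momentum fractions depend only on $m_T^2=M^2+p_T^2$. Thus $d\sigma/dp_T^2=p_T^2K(m_T^2)$, with $K$ independent of $M$. Integrating over $p_T^2$ and differentiating twice with respect to $M^2$ gives $K=d^2\sigma/d(m^2)^2$.

For the scalar, define

$$
u=p_T/M,\qquad\gamma=\sqrt{1+u^2},\qquad w=\gamma+u .
$$

The cross section above a given boost is then

$$
\Big[\sigma-p_T^2\frac{d\sigma}{dm^2}\Big]_{m=m_T}=\sigma(M)\,\frac{3\gamma^2-2}{\gamma^6}.\tag{9}
$$

Eq. (8) enters only at $m=m_T$, which for accepted events lies mostly between 150 and 400 GeV. The two scalars have equal $w$ and decay independently and isotropically.

### 3.2 Lepton energy and isolation

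Consider $\Delta^{++}\to W_1W_2$, with $W_1\to\ell^+\nu$ and $W_2\to u\bar d$. Fix the virtual masses $Q_{1,2}$, so that both propagators are constants. Let $\chi_{1,2}$ be the rapidities of the bosons in the scalar's frame, and set $X=\chi_1+\chi_2$. Let $c_\theta$ be the cosine of the lepton's decay angle in the $W_1$ frame, measured from the $W_1$ flight direction.

In the $W_2$ frame, the lepton and neutrino energies are $E'_{\ell,\nu}=\frac12Q_1(\cosh X\pm c_\theta\sinh X)$. With $\hat q$ the direction of the up quark in that frame,

$$
|\mathcal M|^2\propto(p_\ell\!\cdot\!p_{\bar d})(p_\nu\!\cdot\!p_u)=\tfrac14Q_2^2E'_\ell E'_\nu\,(1+\hat\ell\!\cdot\!\hat q)(1-\hat\nu\!\cdot\!\hat q).\tag{10}
$$

In units of $Q_1^2Q_2^2/12$, this equals 3 at $\hat q=\hat\ell$ and vanishes at $\hat q=-\hat\ell$. Its average over $\hat q$ is

$$
W(c_\theta)=1+\tfrac12(1-c_\theta^2)\sinh^2X\ \ge1 .\tag{11}
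$$

**Reflection symmetry.** In the scalar's frame, let the bosons have energies $E_{1,2}$ and momentum $p$. A lepton from $W_i$ has energy fraction $x\equiv2E_\ell/M=(E_i+pc_\theta)/M$. The distribution in Eq. (11), familiar from $h\to WW^*$, is even in $c_\theta$ and the same for both bosons. Since $E_1+E_2=M$, the fraction $x$ for $W_2$ is distributed exactly as $1-x$ for $W_1$. Any acceptance $a(x)$ therefore obeys

$$
\big\langle a(x_1)+a(x_2)\big\rangle\ \ge\ \min_x\,[a(x)+a(1-x)] .\tag{12}
$$

This holds for each $(Q_1,Q_2)$, and hence for any distribution of virtualities.

**Isolation.** A small cone of half-angle $\vartheta$ around the lepton in the scalar's frame has half-angle $\rho\vartheta$ in the $W_2$ frame, where

$$
\rho=\frac{E_\ell}{E'_\ell}=\frac{\sinh\chi_1}{\sinh X}+\frac{\sinh\chi_2}{\sinh X}\,\frac1{\cosh X+c_\theta\sinh X}.\tag{13}
$$

The weight of configurations with a quark inside the cone is $3\rho^2\vartheta^2/4$.

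For uniform $c_\theta$, the last fraction in Eq. (13) has unit mean square. The triangle inequality then bounds the root mean square of $\rho$ by $(\sinh\chi_1+\sinh\chi_2)/\sinh X\le1$. Since $\rho$ decreases with $c_\theta$, for every $c_0$ we have

$$
\int_{c_0}^1\rho^2\,dc_\theta\ \le\ 1-c_0\ \le\ \int_{c_0}^1W\,dc_\theta .\tag{14}
$$

Among leptons above any energy threshold, the fraction with a quark in the cone is thus at most $3\vartheta^2/4$.

Let $D=p_T^\ell/E_\ell$ be the ratio of the lepton's laboratory $p_T$ to its rest-frame energy. At fixed $w$, it depends only on the emission direction. Invariance of $d^3p/E$ gives $d\Omega=D^2\,d\eta\,d\phi$, so $\vartheta=0.4D$ and the failure probability is at most $0.12D^2$.

The second boson decays hadronically 67.4% of the time. If it decays leptonically, its charged lepton takes the place of $\bar d$, whose collinear weight vanishes. Rounding the leptonic fraction down, the isolation probability is at least

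$$
I(D)=\max\,(0.3,\ 1-0.081D^2).\tag{15}
$$

The cone is not small for the hardest leptons. However, at $X=0$, where Eq. (14) is saturated, the finite-cone probability is $\frac34[(1-\cos\vartheta)+\frac13(1-\cos^3\vartheta)]$ for $\vartheta\le\pi/2$. This is below $3\vartheta^2/4$, so there the expansion overstates the loss.

### 3.3 Momentum and impact parameter

Boost along the beam until the scalar has zero rapidity. In its rest frame, let $2z-1$ be the cosine of the lepton's angle to the flight direction. Let $\varphi$ be the azimuth about that direction, measured from the transverse plane, and set $\xi=\cos^2\varphi$. Both $z\in[0,1]$ and $\varphi$ are uniformly distributed, and

$$
D^2=(1-\xi)\,[u+\gamma(2z-1)]^2+\xi\,[\gamma+u(2z-1)]^2 .
$$

A weighted root mean square lies between the weighted mean and the larger entry. Therefore

$$
w-(1-z)\Big[w+\frac{1-2\xi}w\Big]\ \le\ D\ \le\ \bar D\equiv zw+\frac{1-z}w .\tag{16}
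$$

A decay at proper time $t$ occurs at transverse radius $u\,ct$. The sine of the transverse angle between lepton and scalar is $2\sqrt{\xi z(1-z)}/D$. Hence

$$
|d_0|\ge ct\,k\sqrt\xi,\qquad k\equiv\frac{2u\sqrt{z(1-z)}}{\bar D}.
$$

With $\delta\equiv d/c\tau$, the probability that the lepton is isolated and has $|d_0|>d$ is at least

$$
h(z,\xi)=I(\bar D)\,e^{-\delta/(k\sqrt\xi)} .
$$

The $p_T$ cut reads $D>D_0\equiv90\ {\rm GeV}/(xM)$. By Eq. (16), it is satisfied whenever

$$
1-z<y(\xi)\equiv\frac{w-D_0}{w+(1-2\xi)/w}.
$$

We now show that replacing $y(\xi)$ by $y(\frac12)=1-D_0/w$ can only lower the acceptance, provided $D_0\ge1/\gamma$.

The function $h$ increases with $\xi$. It decreases with $z$ for $z\ge1/(1+w^2)$, and this covers the accepted range when $D_0\ge1/\gamma$. Pair each $\xi>\frac12$ with the equally likely value $1-\xi$. The replacement removes a $z$ interval at $\xi$ and adds one at $1-\xi$. Since $y$ is increasing and convex, the removed interval is at least as long as the added one. It also lies at smaller $z$ and larger $\xi$, where $h$ is larger. This proves the claim.

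Averaging over $\varphi$, and writing $x_0\equiv90\ {\rm GeV}/(Mw)$, we obtain $a(x)\ge\Phi_\delta(x_0/x)$, where

$$
\Phi_\delta(z_0)=\int_{z_0}^1dz\;I(\bar D)\,F(\delta/k),\qquad
F(s)=\frac2\pi\int_0^{\pi/2}e^{-s/\cos\varphi}\,d\varphi=\frac2\pi\int_s^\infty K_0(s')\,ds' .\tag{17}
$$

Let $b={\rm BR}(W\to\mu\nu)=0.108$. By Eq. (12), a diboson decay yields at least $b\,G_\delta$ accepted leptons of each light flavor, with

$$
G_\delta(w,M)=\min_{1/2\le x\le1-x_0}\Big[\Phi_\delta\Big(\frac{x_0}x\Big)+\Phi_\delta\Big(\frac{x_0}{1-x}\Big)\Big].\tag{18}
$$

We set $G_\delta=0$ if $x_0>\frac12$. Values $x>1-x_0$ can be omitted, because the softer lepton then contributes nothing and the harder one only gains acceptance. In the remaining range, $D_0\ge1/\gamma$ holds for all $w\ge2$ and $M\le155$ GeV.

**Table 2.** Values of $10^3(G_{0.5},\,G_{0.1})$, evaluated by hand with the trapezoidal rule in steps of 0.1 in $z$. The weights are the trapezoidal weights in the cumulative distribution of Eq. (9). Events outside $2\le w\le7$ are discarded.

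| $w$ | 2 | 2.5 | 3 | 4 | 5 | 7 |
|---|---|---|---|---|---|---|
| weight | 0.1205 | 0.2045 | 0.169 | 0.118 | 0.054 | 0.021 |
| $M=84$ GeV | 0, 0 | 8, 55 | 34, 132 | 73, 190 | 100, 213 | 118, 227 |
| 100 GeV | 3, 30 | 38, 157 | 73, 211 | 109, 242 | 125, 251 | 135, 252 |
| 120 GeV | 28, 148 | 79, 242 | 110, 276 | 137, 285 | 147, 284 | 151, 274 |
| 140 GeV | 58, 226 | 107, 298 | 135, 319 | 156, 315 | 162, 307 | 162, 290 |
| 155 GeV | 77, 268 | 123, 328 | 149, 344 | 167, 332 | 171, 320 | 168, 298 |
| $10^3H_\delta$ (Sec. 3.4) | 71, 267 | 87, 282 | 96, 290 | 105, 297 | 109, 300 | 112, 303 |

As an example, take $M=120$ GeV, $w=3$, and $\delta=0.5$. At $z=0.3,0.4,\dots,1$, the integrand of Eq. (17) is 0.387, 0.328, 0.267, 0.205, 0.145, 0.087, 0.034, 0. With $x_0=0.25$, the bracket in Eq. (18) is 0.121, 0.110, and 0.114 at $x=0.5$, 0.7, and 0.75.

### 3.4 Dilepton decays and long lifetimes

In a dilepton decay, exactly one lepton has $z>\frac12$, and it is a muon with probability $f_\mu$. Its partner lies outside the isolation cone for $w\le7$. The partner also has smaller $p_T$ and larger $|d_0|$, so it cannot move the event out of the displaced regions. Each scalar thus gives at least $2B_\mu H_\delta$ accepted muons from this mode, where

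$$
H_\delta=\int_{1/2}^1F(\delta/k)\,dz .
$$

The $p_T$ cut is automatic if $uM\ge90$ GeV. Otherwise we also require $u+\gamma(2z-1)>90\ {\rm GeV}/M$, which affects only entries where $G_\delta$ is far below $H_\delta$.

Table 2 gives $2H_\delta\ge11\,bG_\delta$ throughout. It also gives $2H_{0.1}\ge18\,bG_{0.1}$ for $M\lesssim126$ GeV, which includes all points with $c\tau\ge5$ mm.

It remains to impose the radial cut for flavor $\alpha$. Let $C=e^{-r_\alpha/(u\cdot5\,{\rm mm})}$. For $c\tau\le5$ mm, the lost fraction is at most $C$.

For longer lifetimes, set $\lambda=5\ {\rm mm}/c\tau<1$. For a given emission direction, let $A$ be the probability of $|d_0|>0.5$ mm at $c\tau=5$ mm. The probability of passing both cuts is $(A^\lambda-C^\lambda)_+$. Concavity of $A^\lambda$ gives

$$
(A^\lambda-C^\lambda)_+\ \ge\ \frac{A-C}{1-C}\,P_\alpha,\qquad P_\alpha\equiv1-e^{-r_\alpha/(u\,c\tau)} .\tag{19}
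$$

Here $C<0.007$, except for electrons at $w=7$, where $C=0.03$. Dropping $C$ changes the yields by less than 1%. The entries $G_{0.1}$ and $H_{0.1}$, multiplied by $P_\alpha$, therefore cover every longer lifetime.

Adding the two decay modes and using $B\le5B_\mu$, the accepted leptons per scalar satisfy

$$
g_\mu\ge b\,G_\delta P_\mu\,(1+\omega B_\mu),\qquad g_e\ge b\,G_\delta P_e\,(1-5B_\mu).\tag{20}
$$

For $c\tau\le5$ mm we use $\omega=6$ and $P_\alpha=1$. For $c\tau\ge5$ mm we use $\omega=13$ and $\delta=0.1$.

## 4. Results

The signal in region IV is

$$
S_{\rm IV}=\mathcal L\,\sigma(M)\,\big\langle\kappa_{\mu\mu}g_\mu^2+2\kappa_{e\mu}g_eg_\mu\big\rangle ,\tag{21}
$$

where brackets now denote the weighted sum over $w$ in Table 2. A scalar with two accepted leptons is counted twice here. This overcount is smaller than the omitted signal from such pairs on their own, which needs no lepton from the other scalar.

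### 4.1 Decay lengths from 1 to 5 mm

In this range the acceptance grows with lifetime, so we evaluate it at 1 mm. Regions II–IV together require both leptons above 0.1 mm and at least one above 0.5 mm. Since $6\kappa_{\mu\mu}>10\kappa_{e\mu}$, Eq. (20) gives

$$
S_{\rm IV}\ge N_0(1+6B_\mu)\langle G_{0.5}^2\rangle,\qquad
S_{\rm II-IV}\ge N_0(1+6B_\mu)\big\langle G_{0.5}(2G_{0.1}-G_{0.5})\big\rangle ,\tag{22}
$$

where $N_0=\mathcal L\sigma b^2(\kappa_{\mu\mu}+2\kappa_{e\mu})=699\,(100\ {\rm GeV}/M)^4$.

We use the test statistic $3n_{\rm IV}+n_{\rm II+III}$. The weight 3 approximates the ratio of the likelihood weights $\ln(1+S/\beta)$ in the two bins. For Poisson means $\nu_1$ in region IV and $\nu_2$ in regions II and III, the probability of a value no larger than the observed 4 is

$$
p=e^{-\nu_1-\nu_2}\Big[\sum_{j=0}^4\frac{\nu_2^j}{j!}+\nu_1(1+\nu_2)\Big].\tag{23}
$$

This decreases if either $\nu_1$ or $\nu_1+\nu_2$ grows with the other held fixed, so the lower bounds in Eq. (22) suffice. We define ${\rm CL}_s=p(S+\beta)/p(\beta)$.

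**Table 3.** Signal bounds at $c\tau=1$ mm, with $B_\mu$ from Eq. (5). The last row marks the end of the long-lived region and uses $B_\mu=0.095$.

| $M$ [GeV] | $S_{\rm IV}$ | $S_{\rm II-IV}$ | ${\rm CL}_s$ | $p$ with $\beta=0$ |
|---|---|---|---|---|
| 84 | 2.3 | 9.4 | 0.006 | 0.017 |
| 100 | 2.7 | 10.4 | 0.003 | 0.009 |
| 120 | 2.5 | 9.3 | 0.006 | 0.018 |
| 140 | 2.2 | 7.9 | 0.017 | 0.043 |
| 155 | 2.5 | 8.9 | 0.008 | 0.022 |

The yields vary slowly with mass, because rising acceptance compensates for the falling cross section. Interpolation places the weakest point near 140–145 GeV. Every mass is excluded at 95% confidence level (CL). The last column shows that this remains true with no background subtraction.

### 4.2 Decay lengths above 5 mm

Here we use only region IV, where the absence of events implies $S_{\rm IV}<3.0$ at 95% CL. Before the radial and dilepton factors, the signal bound is

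$$
N_0\langle G_{0.1}^2\rangle=15.9,\ 17.0,\ 14.5\qquad\text{for}\qquad M=84,\ 100,\ 120\ {\rm GeV}.
$$

The weakest case is $M=84$ GeV, which has the longest lifetimes, the largest boosts, and the smallest guaranteed $B_\mu$ at fixed $\tau$. For this mass, Eqs. (5), (20), and (21) give the following bounds.

| $c\tau$ [cm] | 1 | 3 | 6 | 10 | 14 |
|---|---|---|---|---|---|
| $S_{\rm IV}\ge$ | 15 | 10.5 | 6.5 | 5.0 | 4.9 |

The bound levels off because the guaranteed muon rate grows as $\tau^2$ and offsets the radial loss. It stays above the limit up to the largest lifetime that the model allows.

Combining the two ranges, and under assumptions (A1)–(A3), we find that

$$
\boxed{\ M_{\Delta^{\pm\pm}}\ge84\ {\rm GeV}\ \text{ with }\ c\tau\ge1\ {\rm mm}\ \text{ is excluded at 95\% CL}\ }\tag{24}
$$

for every $v_\Delta$ and every neutrino mass matrix compatible with oscillation data.

### 4.3 Checks and uncertainties

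The main assumption is (A3). As a check, we apply Eqs. (7), (17), and (19) to the 200 GeV top squark itself. We take a representative boost $w=2.5$, with $z_0=0.18$, $I=1$, and the inclusive cut $d=0.1$ mm. The resulting efficiency estimates, in percent, are:

| $c\tau$ [cm] | 0.1 | 1 | 10 |
|---|---|---|---|
| $\mu\mu$: this work / CMS | 0.83 / 1.4 | 1.8 / 3.0 | 0.74 / 1.4 |
| $e\mu$: this work / CMS | 0.97 / 2.0 | 2.1 / 3.5 | 0.61 / 1.0 |

The lifetime dependence agrees to about 25% over two decades. The normalization is low by a factor of 1.6–2.1, as intended. Assumption (A3) would therefore fail only if the triplet's angular acceptance and lepton efficiency together fell below about 60% of the benchmark's. Both processes produce scalar pairs of similar invariant mass, although the triplet has a broader rapidity distribution and softer leptons.

We estimate the error from the quadrature and from Eq. (8) at about 10%. The exclusion tolerates a further signal loss of 20% at its weakest point, $c\tau=1$ mm and $M\simeq140$ GeV. It tolerates 35% at the longest lifetimes, and a factor of three between 5 mm and 3 cm.

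Several sources of signal were omitted:

- production of $\Delta^\pm$ and the neutral scalars, which cascade to $\Delta^{\pm\pm}$ for the splittings preferred by CDF;
- two selected leptons from the same scalar;
- the $ee$ channel, leptonic $\tau$ decays, and electrons from dilepton decays.

## 5. Outlook and Conclusion

Ref. [9] excluded the CDF-preferred Type II Seesaw for prompt decays and left a gap at $c\tau>1$ mm. We have found that Run II data exclude this gap as well. Neutrino oscillations confine it to $M<155$ GeV and $c\tau\le14$ cm. Within these limits, the reflection symmetry of the lepton spectrum and the bound on isolation losses imply more displaced leptons than CMS observed. The argument does not use the CDF measurement or the size of the mass splitting.

Two limitations remain. First, Eq. (24) is a parton-level reinterpretation. The acceptance inequalities are derived, but the detector response is assumed, and the margin at exactly 1 mm is modest.

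Second, we set no limit below 1 mm. Ref. [9] treats such decays as prompt, whereas Ref. [14] finds that prompt selections already lose efficiency near 0.1 mm. Coverage between 0.1 and 1 mm therefore still rests on the prompt approximation. A detector-level recast of the same CMS search that includes cascade production is the natural way to test this interval.
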